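\documentclass[reprint,twocolumn,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\um}{\,\mu\mathrm{m}}
\newcommand{\mg}{\,\mathrm{mg}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vxi}{\boldsymbol{\xi}}

\begin{document}

\title{Lightest source masses for measuring gravity at the milligram scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textbf{Laboratory tests of the quantum nature of gravity \cite{Bose,Marletto} need objects light enough to control, yet heavy enough to attract each other measurably. A recent millikelvin experiment detected a $\mathbf{10}\,$aN force from a vibrating $\mathbf{87}\,$mg gold sphere on a $\mathbf{1.3}\,$mg test mass \cite{Herbst}. It improved the figure of merit $m_t m_s^2$, formed from the test and source masses, by two orders of magnitude. Here, we show theoretically that the same sensor allows two further orders of magnitude, at unchanged stroke, shielding clearance and averaging time. We optimize over all shapes and vibration patterns of a gold source and find that the least mass giving the same force is $\mathbf{7.3}\,$mg, a gain of $\mathbf{140}$. An explicit source of nineteen rigid pieces behind a domed shield weighs $\mathbf{8.4}\,$mg in total and gains a factor of $\mathbf{106}$. We also bound the coupling of a rigid test body of any shape to any source vibration at finite clearance. The bound fixes the best possible coupling within a factor of $\mathbf{1.44}$ for every mass and clearance, and is asymptotically exact for both small and large bodies. It sharpens the known limit on the gravitational form factor \cite{Tang}, which ignores the space taken by the shield.}
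\end{abstract}

\maketitle

Whether gravity can entangle two objects is an open experimental question \cite{Bose,Marletto}. One route to an answer couples mechanical oscillators gravitationally while controlling their motion optomechanically \cite{Miao,Liu}. This calls for small masses and small displacements, and for a conducting shield between the bodies. All three weaken the signal.

Experiments have addressed this by lowering the noise. Following the proposal of Ref.~\cite{Schmole}, a torsion pendulum resolved the attraction between two spheres of about $90\mg$ \cite{Westphal}. Herbst \emph{et al.} then used a mass-loaded membrane to sense an $86.6\mg$ source with a $1.26\mg$ test mass, which to our knowledge is the smallest $m_t m_s^2$ reached so far \cite{Herbst}. An experiment with two $23\mg$ silicon oscillators is in preparation \cite{Bonaldi}.

The other resource is geometry. The body of greatest static attraction is a classical problem \cite{McDonald}. For vibrating bodies of equal mass, the coupling is measured by a form factor $\Lambda$, which is $\pi/3$ for touching spheres and about $2.0$ for cylinders \cite{Miao}. Tang \emph{et al.} proved that its supremum over rigid bodies is $2\pi$ \cite{Tang}. They approach this value with interleaved combs whose spacing vanishes relative to their size. In Ref.~\cite{Herbst}, however, the clearance exceeds the radius of the test mass.

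Here, we treat the clearance as a constraint and let different parts of the source move in different directions. A displaced mass element is a gravitational dipole, so the problem has the same form as the design of a permanent magnet. We borrow from that field the rotating orientation pattern of Halbach \cite{Halbach,Rehberg}, and the rule of placing and orienting material according to the field of a fictitious dipole at the target \cite{Insinga,Silva}. Our contributions are the resulting optimum and designs for an existing gravity sensor, and a bound at finite clearance for all test shapes. The results are calculations, and we report no measurement.

\textbf{Reference apparatus.}
We take all parameters from Ref.~\cite{Herbst}. The test mass is a gold sphere with $m_t=1.26\mg$ and radius $r_t=250\um$, oscillating along the membrane normal $\hat{\mathbf z}$ at $\omega/2\pi=2.14\,$kHz. The cavity wall, the Faraday shield and the vacuum gaps take up a clearance $d=270\um$. No part of the source can thus be closer than $h=r_t+d=520\um$ to the center of the test mass. The source has density $\rho=19.3\,\mathrm{g/cm^3}$ and stroke amplitude $z_s=2.5\um$.

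We write the amplitude of the dynamic force as
\begin{equation}
F_G=G\rho\, m_t z_s\,\Gamma ,
\label{eq:Gamma}
\end{equation}
so that $\Gamma$ holds all the geometry. The $86.6\mg$ sphere, at its closest center distance of $1.54\,$mm, has $\Gamma_0=2.4571$ and $F_G=9.96\,$aN.

The averaging time for unit signal-to-noise ratio is $\tau=S_f/F_G^2\approx1.7\,$h, where $S_f=4\gamma m_t k_BT$ is the thermal force noise at damping rate $\gamma$ and mode temperature $T$. This noise belongs to the sensor. At the same $T$, any source with $\Gamma\ge\Gamma_0$ is therefore detected at least as quickly. We ask how light such a source can be, always counting the total mass of its pieces.

\textbf{Optimal source.}
Place the origin at the center of the test mass, with $\hat{\mathbf z}$ pointing away from the membrane. Let the source have density $\rho_s(\vy)\le\rho$ and displacement $\vxi(\vy)\cos\omega t$, with $|\vxi|\le z_s$. To first order in the stroke, the force along $\hat{\mathbf z}$ is $-F_G\cos\omega t$, where
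\begin{equation}
F_G=Gm_t\!\int\!\rho_s\,\vk\cdot\vxi\,d^3y,\qquad
\vk=\frac{3\mathbf n\cos\theta-\hat{\mathbf z}}{r^3}.
\label{eq:force}
\end{equation}
Here $r=|\vy|$, $\mathbf n=\vy/r$, and $\theta$ is the polar angle.

The best source moves along $\vk$ with full stroke and fills the accessible region where $|\vk|$ is largest (see Methods). If the shield follows the test mass as a dome, this region is the half shell
\begin{equation}
h^3\le r^3\le\lambda h^3\sqrt{1+3\cos^2\theta},\qquad \theta\le90^\circ,
\label{eq:shape}
\end{equation}
with $\lambda$ fixed by the mass. When its pole recedes from the test mass, its flank moves outward and its rim moves toward the membrane. The largest force available from the half-space $z\ge0$ is then
\begin{equation}
\Gamma_{\max}=\frac{2\pi}{3}\left[S\ln\frac{1+m_s/m_0}{S}+L\right],
\label{eq:law}
\end{equation}
where $S=1.38017$, $L=0.47858$ and $m_0=2\pi\rho h^3/3=5.684\mg$. This form holds for $m_s\ge(S-1)m_0$.

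The optimal force grows only logarithmically with the source mass. Conversely, a moderate gain in efficiency saves a large amount of mass. Setting $\Gamma_{\max}=\Gamma_0$ gives $7.29\mg$. When the source must also stay $270\um$ away from the membrane, its frame and the antenna chip, the minimal mass obeys
\begin{equation}
7.29\mg\le m_s^{\min}\le7.34\mg .
\label{eq:min}
\end{equation}
This lowers $m_tm_s^2$ by a factor of $140$. No other shape or vibration pattern of a gold source does better with this sensor, clearance and stroke.

\begin{table}[t]
\caption{\textbf{Source mass needed for a $10\,$aN signal.} All rows have the same test mass, density, clearance and stroke. The gain is the reduction of $m_tm_s^2$. The test mass is a sphere except in the last row. Only the first row has been measured.}
\label{tab:main}
\begin{ruledtabular}
\begin{tabular}{llrr}
Source & Shield & $m_s$ (mg) & Gain\\ \hline
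Sphere \cite{Herbst} & flat & 86.6 & 1\\
Optimum & flat & $\approx19$ & $\approx20$\\
Design A, 5 pieces & domed & 11.5 & 56\\
Design B, 19 pieces & domed & 8.4 & 106\\
Optimum & domed & 7.3 & 140\\
Optimum, no chip in the way & closed & 5.6 & 239\\
Any, with any rigid test body & any & $>1.1$ & $<6000$
\end{tabular}
\end{ruledtabular}
\end{table}

\textbf{Segmented sources.}
The exact optimum deforms continuously, but most of its advantage survives when it is cut into rigid pieces. Design A has a central cap that moves along the axis and four jaws that move perpendicular to it. It weighs $11.5\mg$ and gives $9.98\,$aN. Design B has a cap and three rings of six pieces. It weighs $8.4\mg$ and gives $10.03\,$aN, so its mass is within $15\%$ of the minimum.

Both designs respect the clearance and have slits wide enough to prevent collisions. Their dimensions and closed-form forces are given in Methods, and Table~\ref{tab:main} compares them with the optima. A single $8.4\mg$ sphere behind the flat shield would give only $3.6\,$aN, and would need $7.6$ times the averaging time of Design B.

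\textbf{Arbitrary test bodies.}
We next ask how much could be gained by also reshaping the test mass. Consider any rigid body of density at most $\rho$, translating along $\hat{\mathbf z}$, and define $r_t$ by $m_t=4\pi\rho r_t^3/3$. The source may have any shape and vibration pattern, provided that its density is at most $\rho$ and it stays a distance $d$ from the test body. We define
\begin{equation}
\Lambda=\frac{|F_G|}{G\rho\sqrt{m_tW}},\qquad W=\int\rho_s|\vxi|^2d^3y .
\label{eq:Lambda}
\end{equation}
For equal rigid masses, this is the form factor of Refs.~\cite{Miao,Tang}. It sets the averaging time at a given vibration energy $\omega^2W/2$ of the source, $\tau=4\gamma k_BT/(\Lambda^2G^2\rho^2W)$. It also sets the exchange rate $\Lambda G\rho/2\omega$ between two resonant quantum oscillators.

Let $\Lambda_{\max}$ be the supremum of $\Lambda$ over all these geometries at a given ratio $\eta=r_t/d$. We prove in Methods that
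\begin{equation}
\frac89\left(\frac{\eta}{1+\eta}\right)^3\le\left(\frac{\Lambda_{\max}}{2\pi}\right)^2\le B(\eta),
\label{eq:bound}
\end{equation}
where
\begin{equation}
B(\eta)=\begin{cases}
8\eta^3/9, & \eta\le 9/40,\\
\eta^2/5, & 9/40\le\eta\le1,\\
1-\eta^{-1}+\eta^{-3}/5, & \eta\ge1.
\end{cases}
\label{eq:B}
\end{equation}
The lower bound comes from a spherical test mass. The two sides of Eq.~\eqref{eq:bound} never differ by more than a factor of $2.05$, so they determine $\Lambda_{\max}$ within a factor of $1.44$. The upper bound is asymptotically attained by the sphere as $\eta\to0$, and by enlarged copies of the combs of Ref.~\cite{Tang} as $\eta\to\infty$.

For the reference apparatus, $\eta=0.926$ and $1.97\le\Lambda_{\max}\le2.61$, well below $2\pi$. The experiment has $\Lambda=0.30$. Design B has $\Lambda=0.96$, close to the value for two touching spheres with no shield at all. Since $W\le m_sz_s^2$, reaching $\Gamma_0$ requires $m_s\ge m_t\Gamma_0^2/\Lambda_{\max}^2>1.1\mg$, whatever the shapes of the test mass, source and shield.

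\textbf{Discussion.}
The gains in Table~\ref{tab:main} assume no improvement in temperature, quality factor or stroke. They do require new hardware around the sensor, whose performance we have not established. The cavity wall and Faraday shield must be formed into domes of the present thickness and aligned within the existing vacuum gaps. The pieces must be guided along their directions without raising the mode temperature. Their supports are not included in our masses or forces. A source that follows the shield also exposes more area to contact potentials than a sphere does, so the cross-coupling checks of Ref.~\cite{Herbst} would have to be repeated. If the shield is kept flat, the best possible gain is about $20$.

Equation~\eqref{eq:bound} also shows where further effort is best spent. At any mass and clearance, an optimally surrounded sphere comes within a factor of $1.44$ of the coupling of any other rigid test body. Under a limit on stroke rather than energy, we have solved the problem exactly only for the sphere. The optimum over all test shapes remains open between $1.1\mg$ and $5.6\mg$. Geometry alone will not bring entanglement within reach: at the present $\gamma T$, the criterion $2\gamma k_BT\lesssim\hbar G\rho\Lambda$ \cite{Miao,Tang} fails by more than fourteen orders of magnitude even for $\Lambda=2.61$.

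\textbf{Summary.}
We have determined the lightest gold source that can reproduce the signal of the present record experiment on its own sensor. It weighs $7.3\mg$ instead of $87\mg$, and an explicit rigid-piece design weighs $8.4\mg$. For arbitrary rigid test bodies, we have determined the largest gravitational coupling across a finite clearance to within a factor of $1.44$.

\section{Methods}

\subsection{Accessible region}

The sphere sits at the center of a $2\,\mathrm{mm}\times2\,\mathrm{mm}$ membrane, which lies in the plane $z=-250\um$. The $500\um$ thick antenna chip lies about $1\um$ behind the membrane and extends several millimeters sideways \cite{Herbst}. The membrane frame lies at distances $r_\perp\ge1\,$mm from the axis. Let $\Omega$ be the set of points at least $d$ from all these parts, with distances referring to rest positions. Then $\Omega_-\subset\Omega\subset\Omega_+$, where
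\begin{align}
\Omega_-&=\{r\ge h,\ z\ge20\um,\ r_\perp\le730\um\},\\
\Omega_+&=\{r\ge h,\ z\ge0\}\cup\{r\ge1\,\mathrm{mm}\}.
\end{align}
The three conditions defining $\Omega_-$ guarantee the clearance from the sphere, from the membrane and chip, and from the frame, respectively. The second inclusion holds because any point with $z<0$ and $r<1\,$mm is less than $d$ from the chip.

\subsection{Optimal source}

\subsubsection{Upper bound}

By Newton's shell theorem, the test sphere acts as a point mass. An element $dm$ at $\vy$ exerts the axial force $-Gm_t\,dm\,\partial_z(1/r)$. Displacing it gives Eq.~\eqref{eq:force}, with $\vk=\nabla\partial_z(1/r)$. Writing $u=\cos\theta$, we have
\begin{equation}
|\vk|=s(u)/r^3,\qquad s(u)=\sqrt{1+3u^2}.
\end{equation}

We use the bathtub principle \cite{LiebLoss}. For any $\mu>0$, the constraints $0\le\rho_s\le\rho$ and $|\vxi|\le z_s$ give, at every point,
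\begin{equation}
\rho_s\,\vk\cdot\vxi/z_s\le\mu\rho_s+\rho\,(|\vk|-\mu)_+ ,
\end{equation}
where $(\cdot)_+$ is the positive part. Let $A$ be the part of the allowed region in which $|\vk|>\mu$. Define $m_A=\rho\int_Ad^3y$ and $\Gamma_A=\int_A|\vk|\,d^3y$. Integration yields
\begin{equation}
\Gamma\le\Gamma_A+\mu\,(m_s-m_A)/\rho .
\label{eq:dual}
\end{equation}
No source lighter than $m_A$ can therefore reach $\Gamma_A$. The source that fills $A$ with density $\rho$ and has $\vxi=z_s\vk/|\vk|$ does reach it. Phase differences between parts of the source do not help, because the same bound applies to the component of the motion in phase with the total force.

\subsubsection{Closed form}

Set $\mu=1/(\lambda h^3)$ and allow all points with $r\ge h$ and $u_1\le u\le1$. For $\lambda\ge1$, the set $A$ is $h^3\le r^3<\lambda h^3s(u)$. The radial integrals give
\begin{align}
\Gamma_A&=\frac{2\pi}{3}\int_{u_1}^1s\ln(\lambda s)\,du,\label{eq:GA}\\
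m_A&=m_0\int_{u_1}^1(\lambda s-1)\,du.\label{eq:mA}
\end{align}
For $u_1=0$, these equal $(2\pi/3)(S\ln\lambda+L)$ and $m_0(\lambda S-1)$, where $S=\int_0^1s\,du$ and $L=\int_0^1s\ln s\,du$. Eliminating $\lambda$ proves Eq.~\eqref{eq:law}.

To evaluate the constants, substitute $\sqrt3\,u=\sinh t$ and let $t_1=\ln(2+\sqrt3)$. Then
\begin{align}
S&=1+\frac{t_1}{2\sqrt3}=1.380173,\\
L&=\ln2-\frac12+\frac{t_1+2I}{4\sqrt3}=0.478584,
\end{align}
where $I=\int_0^{t_1}\ln\cosh t\,dt$ is given by a dilogarithm,
\begin{equation}
I=\frac{t_1^2}{2}-t_1\ln2+\frac{\pi^2}{24}+\frac{\mathrm{Li}_2(-e^{-2t_1})}{2}=0.330303 .
\end{equation}

\subsubsection{Minimal mass}

The reference value is $\Gamma_0=2(86.6\mg)/[\rho\,(1.54\,\mathrm{mm})^3]=2.45713$. For $u_1=0$, it is reached at $\lambda=1.6541$, where $m_A=7.292\mg$. Since $|\vk|\le\mu$ for all $r\ge(2\lambda)^{1/3}h=775\um$, adding the region $r\ge1\,$mm does not change $A$. Equation~\eqref{eq:dual} thus applies to all of $\Omega_+$, which proves the lower bound in Eq.~\eqref{eq:min}.

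For the upper bound, take $u_1=1/26$. The integrals of $s$ and $s\ln s$ become $1.34168$ and $0.47856$, so $\Gamma_0$ is reached at $\lambda=1.6782$, where $m_A=7.333\mg$. This source has $z\ge h/26=20\um$. Because $(1+3u^2)(1-u^2)^3\le1$, it also has $r_\perp\le\lambda^{1/3}h=618\um$. It therefore lies in $\Omega_-$.

If the source could surround the sphere completely, we would have $u_1=-1$. Both integrals then double relative to $u_1=0$, giving $\lambda=1.0814$ and $m_A=5.60\mg$.

\subsubsection{Flat shield}

Behind a flat shield, the allowed region is $z\ge h$, and the inner radius becomes $h/u$. Hence
\begin{align}
\Gamma_A&=\frac{2\pi}{3}\int_{u_0}^1s\ln(\lambda su^3)\,du,\\
m_A&=m_0\int_{u_0}^1(\lambda s-u^{-3})\,du,
\end{align}
with $\lambda s(u_0)u_0^3=1$. Choosing $u_0=1/2$ gives $\lambda=6.047$ and $m_A=19.77\mg$. Simpson's rule with either four or eight intervals gives $\Gamma_A=2.509>\Gamma_0$, so this mass suffices. Equation~\eqref{eq:dual} then shows that at least $18.9\mg$ is needed.

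\subsection{Segmented sources}

\subsubsection{Force and mass}

Each ring consists of $N$ equally spaced pieces. A piece occupies $h\le r\le R$, $\alpha\le\theta\le\beta$, and an azimuthal angle $\varphi$. It translates with amplitude $z_s$ in its plane of symmetry, along a direction tilted outward by $\psi$ from $\hat{\mathbf z}$. A cap has $N=1$, $\alpha=0$, $\varphi=2\pi$ and $\psi=0$.

The axial and outward components of $\vk$ are $(3\cos^2\theta-1)/r^3$ and $3\sin\theta\cos\theta/r^3$. Integrating them over a ring gives its contributions to the force and the mass:
\begin{align}
\Delta\Gamma={}&N\ln\frac Rh\,\Big\{\varphi\cos\psi\,\big[\cos\theta\sin^2\theta\big]_\alpha^\beta\nonumber\\
&\qquad\qquad+2\sin\frac\varphi2\,\sin\psi\,\big[\sin^3\theta\big]_\alpha^\beta\Big\},\label{eq:piece}\\
\Delta m={}&\tfrac13N\rho\,\varphi\,(\cos\alpha-\cos\beta)(R^3-h^3).\label{eq:piecemass}
\end{align}
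Table~\ref{tab:design} lists the values. Both totals exceed $\Gamma_0$.

\begin{table}[t]
\caption{\textbf{Dimensions of the segmented sources.} Angles are in degrees, and all inner radii are $520\um$. The last two columns follow from Eqs.~\eqref{eq:piece} and \eqref{eq:piecemass}.}
\label{tab:design}
\begin{ruledtabular}
\begin{tabular}{lcccrrcr}
 & $N$ & $\alpha$--$\beta$ & $\varphi$ & $R$ ($\mu$m) & $\psi$ & $\Delta\Gamma$ & $\Delta m$ (mg)\\ \hline
A & 1 & 0--30 & 360 & 1010 & 0 & 0.9031 & 4.818\\
 & 4 & 30.6--70 & 88.8 & 775 & 90 & 1.5587 & 6.721\\
 & \multicolumn{5}{r}{total} & 2.4618 & 11.539\\ \hline
B & 1 & 0--20 & 360 & 800 & 0 & 0.2975 & 0.905\\
 & 6 & 20.6--44 & 58 & 780 & 50 & 0.8931 & 2.828\\
 & 6 & 44.6--65 & 59 & 720 & 90 & 0.7658 & 2.676\\
 & 6 & 65.6--85 & 59 & 665 & 140 & 0.5162 & 1.988\\
 & \multicolumn{5}{r}{total} & 2.4726 & 8.398
\end{tabular}
\end{ruledtabular}
\end{table}

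\subsubsection{Clearances}

Every piece has $z\ge h\cos85^\circ>45\um$ and $r_\perp\le R\sin\beta<729\um$, so both designs lie in $\Omega_-$. Adjacent rings are at least $2h\sin0.3^\circ>5.4\um$ apart. Neighbors within a ring are at least $2h\sin\alpha\,\sin(\pi/N-\varphi/2)>5.5\um$ apart. Both distances exceed $2z_s$, so the pieces cannot touch.

\subsubsection{Finite stroke}

The term quadratic in $z_s$ has no component at $\omega$. To bound the remainder, note that the third derivative of $1/r$ along a unit vector is $-6P_3(\cos\chi)/r^4$. Here $\chi$ is the angle between that vector and $\mathbf n$, and $P_3$ is the Legendre polynomial. Since $|P_3|\le1$ and $|dP_3/d\chi|\le3$, the gradient of this derivative has norm at most $30/r^5$.

Taylor's theorem then bounds the remainder of the force by $5Gm_tm_sz_s^3|\cos\omega t|^3/(h-z_s)^5$. Its contribution to $F_G$ is at most $\tfrac{15}{4}Gm_tm_sz_s^3/(h-z_s)^5$. For $m_s\le12\mg$, this is below $2\times10^{-4}$ of the signal, and smaller than the margin of either design.

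\subsection{Arbitrary test bodies}

\subsubsection{Reduction to a field integral}

Write the density of the test body as $\rho f$, with $0\le f\le1$ and $\int f\,d^3x=V=4\pi r_t^3/3$. Let $D$ be the set of points at least $d$ from the body, and define
\begin{equation}
\mathbf K_f(\vy)=\int f(\vx)\,\vk(\vy-\vx)\,d^3x .
\end{equation}
Then $F_G=G\rho\int_D\rho_s\,\vxi\cdot\mathbf K_f\,d^3y$. The Cauchy--Schwarz inequality and $\rho_s\le\rho$ give
\begin{equation}
\Lambda^2\le\frac1V\int_D|\mathbf K_f|^2d^3y .
\label{eq:CS}
\end{equation}
Equality is approached by sources of density $\rho$ that fill growing bounded parts of $D$, with $\vxi\propto\mathbf K_f$.

For a sphere, $\mathbf K_f=V\vk$ and $D=\{r\ge h\}$. Since
\begin{equation}
\int_{r\ge h}|\vk|^2d^3y=\frac{8\pi}{3h^3},
\label{eq:k2}
\end{equation}
the supremum over sources is $\Lambda^2=(32\pi^2/9)(r_t/h)^3$. This is the lower bound in Eq.~\eqref{eq:bound}.

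\subsubsection{Small bodies}

For each point $\vx$ of the body, $D$ lies outside the open ball of radius $d$ around $\vx$. Minkowski's integral inequality and Eq.~\eqref{eq:k2} therefore give $\int_D|\mathbf K_f|^2d^3y\le8\pi V^2/(3d^3)$. Hence $\Lambda^2\le4\pi^2\cdot8\eta^3/9$, which is the first branch of Eq.~\eqref{eq:B}.

\subsubsection{Spreading the body into the clearance}

Fix $b<d$. Let $\sigma$ be the uniform probability measure on the sphere of radius $b$, and put $\tilde f=f*\sigma$. This replaces each mass element by a thin shell that does not reach $D$. By the shell theorem, $\mathbf K_{\tilde f}=\mathbf K_f$ on $D$, where moreover $\tilde f=0$.

Extend $\mathbf K_{\tilde f}$ to all space as $\nabla\partial_z(r^{-1}*\tilde f)$. At wave vector $\mathbf q$, its Fourier transform is that of $\tilde f$ multiplied by $-4\pi\,\mathbf q\,q_z/q^2$. For the field $\mathbf K_{\tilde f}+2\pi\tilde f\,\hat{\mathbf z}$, the multiplier is therefore
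\begin{equation}
2\pi\left(\hat{\mathbf z}-2\,\mathbf q\,q_z/q^2\right).
\end{equation}
The vector in brackets is a reflection of $\hat{\mathbf z}$ and has unit length. This field agrees with $\mathbf K_f$ on $D$, so Plancherel's theorem gives
\begin{equation}
\int_D|\mathbf K_f|^2d^3y\le4\pi^2\int\tilde f^{\,2}d^3y .
\label{eq:Plancherel}
\end{equation}
Without the spreading step, this yields $\Lambda\le2\pi$, which is the limit of Ref.~\cite{Tang} and the counterpart of the efficiency limit for permanent magnets \cite{Jensen}. The clearance enters through the lower density of $\tilde f$.

\subsubsection{Rearrangement}

We have $\int\tilde f^{\,2}=\iint f(\vx)\,\kappa(\vx-\vx')f(\vx')$, with $\kappa=\sigma*\sigma$. The squared length of the sum of two independent vectors drawn from $\sigma$ is uniformly distributed on $[0,4b^2]$. It follows that
\begin{equation}
\kappa(\vx)=\frac{1}{8\pi b^2|\vx|}\quad\text{for }|\vx|<2b,
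\end{equation}
and $\kappa=0$ otherwise. This kernel is nonnegative and radially decreasing.

For such a kernel, Riesz's inequality \cite{LiebLoss} states that the double integral does not decrease when $f$ is replaced by its symmetric decreasing rearrangement $f^*$. The convolution of two symmetric decreasing functions is again symmetric decreasing. Since $f^*\le1$, the bathtub principle lets us replace each factor $f^*$ in turn by the indicator function of the ball of volume $V$, again without decreasing the integral.

Two such balls at center distance $\ell\le2r_t$ overlap in the volume $V[1-3\ell/(4r_t)+\ell^3/(16r_t^3)]$. Thus
\begin{equation}
\int\tilde f^{\,2}\le\frac{V}{2b^2}\int_0^{2\min(r_t,b)}\!\!\ell\left(1-\frac{3\ell}{4r_t}+\frac{\ell^3}{16r_t^3}\right)d\ell .
\end{equation}
As $b\to d$, the right side tends to $V\eta^2/5$ for $\eta\le1$, and to $V(1-\eta^{-1}+\eta^{-3}/5)$ for $\eta\ge1$. Together with Eqs.~\eqref{eq:CS} and \eqref{eq:Plancherel}, this proves the other two branches of Eq.~\eqref{eq:B}.

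\subsubsection{Tightness}

Consider the ratio of the right side of Eq.~\eqref{eq:bound} to the left side. On the first branch, it is $(1+\eta)^3<1.84$, and it tends to $1$ as $\eta\to0$. On the second branch, it is the convex function $9(1+\eta)^3/(40\eta)$, whose endpoint values are below $1.84$.

On the third branch, with $w=1/\eta$, the ratio is
\begin{equation}
\tfrac98(1+w)^3\left(1-w+w^3/5\right).
\end{equation}
Its derivative has the sign of $2-4w+0.6w^2+1.2w^3$. On $[0,1]$, this polynomial is convex, positive at $0$ and negative at $1$. Its only zero there is $w\approx0.640$, where the ratio takes its maximum of $2.047$. The ratio is therefore below $2.05<1.44^2$ for all $\eta$.

\end{document}
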